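\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathbb H}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\B}{\hat{\mathcal B}}
\newcommand{\E}{\mathcal E}

\title[The exact range of uniformization]{The exact range of exponents for uniformizing Gromov hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a complete Gromov hyperbolic length space $X$ and a distance function or Busemann function $b$, we determine the exponents $\e>0$ for which the density $e^{-\e b}$ turns geodesics and almost geodesic curves into uniform curves. These exponents form an interval that does not depend on $b$ and ends at $\sqrt{-K_u(X)}$, where $K_u$ is the asymptotic upper curvature. If $X$ is roughly starlike they are exactly the parameters of the visual metrics on its boundary. We show that an asymptotic curvature bound does not suffice at the endpoint, and we find the sharp rate at which the constants can blow up there. We also obtain the optimal threshold $(\log 2)/\delta$ for $\delta$-hyperbolic spaces and the optimal uniformity constant $\pi/2$ for geodesics in CAT$(-1)$ spaces.
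\end{abstract}

\maketitle

\section{Introduction}

This paper determines the exponents at which a Gromov hyperbolic space can be uniformized. Bonk, Heinonen and Koskela \cite{BHK} showed that a proper geodesic hyperbolic space $X$ becomes a bounded uniform space when its length element is multiplied by $e^{-\e b}$, where $b$ is the distance from a point and $\e$ is small. Butler \cite[Theorems 1.4 and 1.6]{Bu} extended this to Busemann functions $b$ on complete, geodesic, roughly starlike spaces. His theorem allows every $\e$ for which the density satisfies the Gehring--Hayman inequality, but takes that inequality as a hypothesis. He verifies it for CAT$(-1)$ spaces and for hyperbolic fillings. For a general space it is supplied by \cite[Theorem 5.1]{BHK} when $\e$ is below a small constant $\e_0(\delta)$.

For small $\e$ the other hypotheses have since been removed. Zhou, Ponnusamy and Rasila \cite{ZPR} do not assume rough starlikeness when $X$ is proper, and Allu and Jose \cite{AJ1,AJ2} treat complete length spaces. The closest work on large exponents is that of Rogovin, Shibahara and Zhou \cite{RSZ}. For proper roughly starlike spaces and distance functions, they prove that the Gehring--Hayman inequality is equivalent to uniformity of the deformed space and to localized forms of itself. They also find the critical exponent for the spaces of constant curvature and for certain hyperbolic fillings. We give a criterion in terms of the metric of $X$ alone, and use it to find the critical exponent of every $X$.

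We need some definitions to state the results. Distances in $X$ are written $|xy|$ and lengths $\ell(\gamma)$. The class $\B(X)=\mathcal D(X)\cup\mathcal B(X)$ consists of the distance functions and the Busemann functions of $X$, up to additive constants. Each $b\in\B(X)$ has a basepoint $\omega\in X\cup\p X$, and we put $\p_\omega X=\p X\setminus\{\omega\}$; see Section \ref{sec:hyp}. We set
\[
(x|y)_b=\tfrac12\big(b(x)+b(y)-|xy|\big),\qquad \theta_{\e,b}(x,y)=e^{-\e(x|y)_b},\qquad \rho_{\e,b}(x)=e^{-\e b(x)},
\]
and use the subscript $p$ when $b$ is the distance from $p\in X$. Throughout, $X$ is \emph{$\delta$-hyperbolic} if
\begin{equation}\label{four point}
(x|z)_p\ge\min\{(x|y)_p,(y|z)_p\}-\delta\qquad\text{for all }x,y,z,p\in X.
\end{equation}

A function $\rho:X\to(0,\infty)$ is an \emph{$\e$-Harnack density} if $\log\rho$ is $\e$-Lipschitz. We write $\ell_\rho(\gamma)=\int_\gamma\rho\,ds$, and $X_\rho=(X,d_\rho)$ for the resulting length space. For $\rho=\rho_{\e,b}$ we write $\ell_{\e,b}$, $d_{\e,b}$ and $X_{\e,b}$. A curve $\gamma$ from $x$ to $y$ is \emph{$\e$-short} if
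\[
\ell(\gamma)\le |xy|+\min\{|xy|,1/\e\}.
\]
Geodesics are $\e$-short, and any two points of a length space are joined by an $\e$-short curve. Such curves replace geodesics here, as they do in \cite{V,AJ1}.

\begin{defn}
Let $\p X_\rho$ be the complement of $X_\rho$ in its completion. A curve $\gamma:[0,L]\to X_\rho$ from $x$ to $y$ is \emph{$A$-uniform} if $\ell_\rho(\gamma)\le A\,d_\rho(x,y)$ and
\[
\min\{\ell_\rho(\gamma|_{[0,t]}),\ell_\rho(\gamma|_{[t,L]})\}\le A\,\dist(\gamma(t),\p X_\rho)\qquad\text{for all }t,
\]
where $\dist(\cdot,\emptyset)=\infty$. The space $X_\rho$ is \emph{$A$-uniform} if it is incomplete and any two of its points are joined by such a curve.
\end{defn}

\begin{defn}
A symmetric function $\theta:Y\times Y\to[0,\infty)$ satisfies the \emph{chain inequality} with constant $\Lambda\ge1$ if
\[
\theta(x_0,x_n)\le\Lambda\sum_{i=1}^n\theta(x_{i-1},x_i)
\]
for all $n\geq 1$ and $x_0,\dots,x_n\in Y$. It satisfies the \emph{weak chain inequality} if this holds with the sum replaced by $n\max_i\theta(x_{i-1},x_i)$. We let $\E(X)$ be the set of $\e>0$ such that $\theta_{\e,p}$ satisfies a chain inequality on $X$ for some $p\in X$.
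\end{defn}

\begin{thm}\label{main}
Let $X$ be a complete $\delta$-hyperbolic length space, let $b\in\B(X)$ have basepoint $\omega$, and let $\e>0$. The following are equivalent.
\begin{enumerate}
\item $\e\in\E(X)$.
\item $\theta_{\e,b}$ satisfies the chain inequality on $X$ with some constant $\Lambda$.
\item For some $M\geq 1$, any $x,y\in X$ are joined by an $\e$-short curve $\gamma$ such that $\ell_{\e,b}(\gamma)\le M d_{\e,b}(x,y)$.
\item For some $M'\geq 1$, we have $\ell_\rho(\gamma)\le M'd_\rho(x,y)$ for every $\e$-Harnack density $\rho$, all $x,y\in X$, and every $\e$-short curve $\gamma$ from $x$ to $y$.
\item For some $A\geq 1$, every $\e$-short curve is $A$-uniform in $X_{\e,b}$.
\end{enumerate}
If $X$ is $K$-roughly starlike from $\omega$, these are also equivalent to each of the following.
\begin{enumerate}
\setcounter{enumi}{5}
\item $X_{\e,b}$ is a uniform space.
\item $\p_\omega X$ carries a visual metric with parameter $\e$.
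\end{enumerate}
The constants in (2)--(7) bound one another in terms of $\e\delta$, and of $\e K$ when (6) or (7) is involved. Given (2), one can take $A=\max\{14\Lambda,e^{2\e\delta+1}\}$.
\end{thm}

When $X$ is geodesic, the Gehring--Hayman hypothesis of \cite{Bu} follows from (4) and implies (3), so it is equivalent to these conditions. In the geodesic and roughly starlike case Butler deduces from it that geodesics are uniform curves and that (7) holds. The implication (6)$\Rightarrow$(3) for proper spaces and distance functions is in \cite{RSZ}. The new points are that (1) and (7) are \emph{sufficient}, that the choice of $b$ does not matter, and that the inequality for one density forces it for all $\e$-Harnack densities with the same $\e$.

The boundary of the deformed space is identified on the whole range, without rough starlikeness.

\begin{thm}\label{identification}
Under condition (2) of Theorem \ref{main}, the canonical map $\varphi_{\e,b}:\p_\omega X\to\p X_{\e,b}$ is a bijection, and for $\xi,\zeta\in\p_\omega X$ we have
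\[
(4\Lambda)^{-1}\theta_{\e,b}(\xi,\zeta)\le \e\, d_{\e,b}(\varphi_{\e,b}(\xi),\varphi_{\e,b}(\zeta))\le 2\theta_{\e,b}(\xi,\zeta).
\]
Hence $X_{\e,b}$ is $A$-uniform whenever $\p_\omega X\ne\emptyset$. It is bounded exactly when $b\in\mathcal D(X)$.
\end{thm}

We next describe $\E(X)$. In our terminology, $X$ is an \emph{$AC_u(-\e^2)$ space} in the sense of Bonk and Foertsch \cite{BF} if $\theta_{\e,p}$ satisfies a weak chain inequality on $X$ for some $p$. The \emph{asymptotic upper curvature} $K_u(X)\in[-\infty,0)$ is the infimum of these numbers $-\e^2$. For roughly starlike spaces, $\sqrt{-K_u(X)}$ is the supremum of the parameters of visual metrics \cite[Theorem 1.5]{BF}. This was used in \cite[Remark 1.11]{Bu} to give an obstruction to uniformization. Away from the endpoint it is the only obstruction.

\begin{thm}\label{range}
Let $X$ be a complete $\delta$-hyperbolic length space and put $\e_*=\sqrt{-K_u(X)}$.
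\begin{enumerate}
\item We have $(0,\e_*)\subseteq\E(X)\subseteq(0,\e_*]$.
\item If $X$ is an $AC_u(-\e_1^2)$ space and $\e<\e_1$, then Theorem \ref{main} holds with $M'=A=\exp(C/(\e_1-\e))$, where $C$ is independent of $\e$ and $b$.
\item If $\e\delta\le\log2$ then $\e\in\E(X)$, with $A=56$ and $M'=10^5$. The number $\log 2$ cannot be increased.
\end{enumerate}
\end{thm}

Part (3) gives the optimal $\e_0(\delta)$ in \cite[Theorem 5.1]{BHK} when $\delta$ is the constant in \eqref{four point}. Parts (1) and (2) suggest that $\e\in\E(X)$ exactly when $X$ is an $AC_u(-\e^2)$ space. This is false, and the bound in part (2) is sharp.

\begin{thm}\label{endpoint}
There is a locally finite hyperbolic metric graph $X$, roughly starlike from a vertex $p$, that is an $AC_u(-1)$ space and has $\E(X)=(0,1)$. In particular $\p X$ has no visual metric with parameter $1$, and no $X_{1,b}$ turns all geodesics into $A$-uniform curves for a fixed $A$. The least constant $M(\e)$ such that $\ell_{\e,p}(\gamma)\le M(\e)d_{\e,p}(x,y)$ for all geodesics $\gamma$ with endpoints $x,y$ satisfies
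\[
\log M(\e)\asymp\frac1{1-\e}\qquad\text{as }\e\nearrow1.
\]
\end{thm}

Since $\E(\Hy^2)=(0,1]$, the endpoint can go either way among $AC_u(-1)$ spaces with $K_u=-1$. For proper cocompact spaces, Proposition \ref{cocompact} shows that $\e\in\E(X)$ as soon as $\varphi_{\e,p}$ is injective. We do not know whether a finite endpoint always belongs to $\E(X)$ when $X$ is the Cayley graph of a hyperbolic group.

Our last theorem finds the best constants for CAT$(-1)$ spaces. In \cite[Theorem 1.10]{Bu} the Gehring--Hayman constant is unspecified and the uniformity constant depends on a starlikeness parameter.

\begin{thm}\label{CAT}
Let $X$ be a complete CAT$(-1)$ space.
\begin{enumerate}
\item For every $b\in\B(X)$, geodesics of $X$ are $\frac\pi2$-uniform curves in $X_{1,b}$.
\item If $0<\e\le1$ and $\rho$ is an $\e$-Harnack density, then every geodesic $\gamma$ from $x$ to $y$ satisfies
\[
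\ell_\rho(\gamma)\le(1+\e)^{\frac{1+\e}2}(1-\e)^{\frac{1-\e}2}\,d_\rho(x,y),
\]
where the constant equals $2$ for $\e=1$.
\end{enumerate}
Both constants are optimal for $X=\Hy^2$.
\end{thm}

Section \ref{sec:hyp} collects background, and Section \ref{sec:chain} treats chain inequalities. Theorems \ref{main} and \ref{identification} are proved in Section \ref{sec:unif}, Theorems \ref{range} and \ref{endpoint} in Section \ref{sec:critical}, and Theorem \ref{CAT} in Section \ref{sec:CAT}.

\section{Hyperbolic metric spaces}\label{sec:hyp}

From now on $X$ is a complete $\delta$-hyperbolic length space and $\p X$ is its Gromov boundary, defined by sequences as in \cite[Chapter 2]{BS}. For deformed spaces the symbol $\p$ always denotes the metric boundary.

\subsection{Busemann functions}
The class $\mathcal D(X)$ consists of the functions $b(x)=|xz|+s$ with $z\in X$ and $s\in\R$. The basepoint of such a function is $z$. The class $\mathcal B(X)$ consists of the functions
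\[
b(x)=\limsup_{n\to\infty}\big(|xz_n|-|oz_n|\big)+s,
\]
where $o\in X$, $s\in\R$, and $\{z_n\}$ converges to a point $\omega\in\p X$, the basepoint. This includes the Busemann functions of geodesic rays used in \cite{Bu}. It agrees up to bounded error with the class used in \cite[Chapter 3]{BS}.

Every $b\in\B(X)$ is $1$-Lipschitz, so for $x,y\in X$,
\begin{equation}\label{diagonal}
\rho_{\e,b}(x)=\theta_{\e,b}(x,x)\le\theta_{\e,b}(x,y)\le e^{\e|xy|}\rho_{\e,b}(x).
\end{equation}
For distance functions, \eqref{four point} can be rewritten as
\begin{equation}\label{b four point}
|xy|+b(z)\le\max\{|xz|+b(y),\,|yz|+b(x)\}+2\delta .
\end{equation}
This is preserved under adding constants and taking upper limits, so it holds for all $b\in\B(X)$. Equivalently,
\begin{equation}\label{quasi}
\theta_{\e,b}(x,y)\le e^{\e\delta}\max\{\theta_{\e,b}(x,z),\theta_{\e,b}(z,y)\}.
\end{equation}

A function $b\in\mathcal B(X)$ is unbounded below. Indeed, given $R>0$, choose $m$ with $(z_m|z_n)_o\ge R$ for all $n\ge m$. Let $x$ be the point at arclength $R$ on a curve from $o$ to $z_m$ of length at most $|oz_m|+1$. Then $(x|z_m)_o\ge R-1$, so $(x|z_n)_o\ge R-1-\delta$ for $n\geq m$. Since $|xz_n|-|oz_n|=|ox|-2(x|z_n)_o$, we get $b(x)\le s-R+2+2\delta$.

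\subsection{Visual metrics}
A sequence $\{x_n\}$ converges to a point of $\p_\omega X$ if and only if $(x_m|x_n)_b\to\infty$ as $m,n\to\infty$. Two such sequences have the same limit if and only if $(x_n|y_n)_b\to\infty$ \cite[Proposition 3.4.1]{BS}. For $\xi,\zeta\in X\cup\p_\omega X$ we put
\[
\theta_{\e,b}(\xi,\zeta)=e^{-\e(\xi|\zeta)_b}=\sup\,\limsup_{n\to\infty}\theta_{\e,b}(x_n,y_n).
\]
The supremum is over sequences representing $\xi$ and $\zeta$, and points of $X$ are represented by constant sequences. Inequality \eqref{quasi} continues to hold. On $\p_\omega X$ the function $\theta_{\e,b}$ vanishes exactly on the diagonal. A \emph{visual metric with parameter $\e$} is a metric on $\p_\omega X$ that is biLipschitz to $\theta_{\e,b}$.

We call $X$ \emph{$K$-roughly starlike from $\omega$} if for every $x\in X$ there is $\xi(x)\in\p_\omega X$ with $(x|\xi(x))_b\ge b(x)-K$, that is,
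\begin{equation}\label{star}
\theta_{\e,b}(x,\xi(x))\le e^{\e K}\rho_{\e,b}(x).
\end{equation}
This follows from the definition in \cite[Definition 2.3]{Bu}, with $2K+O(\delta)$ in place of $K$. The reason is that $b$ grows at unit rate, up to an error $O(\delta)$, along geodesics issuing from $\omega$ \cite[Lemma 2.6]{Bu}.

\section{Chain inequalities}\label{sec:chain}

By a \emph{kernel} we mean a symmetric function $\theta\ge0$ that is positive off the diagonal and satisfies $\theta(x,x)\le\theta(x,y)$. Chain inequalities for a kernel are automatic when $x_0=x_n$, and consecutive repetitions in a chain can be deleted. So the diagonal values play no role in them.

Suppose that $\theta$ satisfies the chain inequality with constant $\Lambda$. Let $D(x,y)$ be the infimum of the sums $\sum_{i=1}^n\theta(x_{i-1},x_i)$ over chains from $x$ to $y$ with $n\geq1$. Then $D$ satisfies the triangle inequality, and
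\begin{equation}\label{D}
\Lambda^{-1}\theta\le D\le\theta .
\end{equation}
Thus a kernel that vanishes on the diagonal satisfies a chain inequality exactly when it is biLipschitz to a metric. We will use Frink's lemma \cite{Fr}, \cite[Lemma 2.2.5]{BS}.

\begin{lem}\label{Frink}
If a kernel satisfies $\theta(x,y)\le2\max\{\theta(x,z),\theta(z,y)\}$ for all $x,y,z$, then it satisfies the chain inequality with constant $4$.
\end{lem}

The next lemma is a quantitative form of the passage from curvature bounds to visual metrics in \cite[Theorem 1.5]{BF}.

\begin{lem}\label{weak to strong}
Let the kernel $\theta$ satisfy the weak chain inequality with constant $\Lambda$, and let $0<s<1$. Then $\theta^s$ satisfies the chain inequality with constant $m=\lceil(2\Lambda)^{s/(1-s)}\rceil$.
\end{lem}

\begin{proof}
Note that $m\ge2$. We use induction on the number $n$ of steps, the case $n=1$ being trivial. We may assume that the weights $w_i=\theta(x_{i-1},x_i)^s$ are positive. Let $W$ be their sum. Lay them end to end along $[0,W]$ and mark the points $kW/m$. A step whose interval has a mark in its interior forms a block by itself. Group the other steps according to the interval between consecutive marks that contains them.

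This divides the chain into fewer than $2m$ blocks. Each is a single step, or has weight at most $W/m$ and hence fewer than $n$ steps. By induction the endpoints $u,v$ of any block satisfy $\theta(u,v)^s\le W$. The weak chain inequality for the chain of these endpoints gives $\theta(x_0,x_n)^s\le(2m\Lambda)^sW\le mW$.
\end{proof}

Changing the basepoint amounts to an inversion. The following proof adapts the sphericalization and inversion estimates of \cite{BK,BHX}.

\begin{lem}\label{inversion}
If $\theta_{\e,b}$ satisfies the chain inequality on $X$ with constant $\Lambda$, then for every $p\in X$ the kernel $\theta_{\e,p}$ satisfies it with constant $4\Lambda^3$.
\end{lem}

\begin{proof}
Write $\theta=\theta_{\e,b}$. Expanding the Gromov products gives
\[
\theta_{\e,p}(x,y)=\rho_{\e,b}(p)\,\frac{\theta(x,y)}{\theta(x,p)\theta(y,p)}.
\]
Take $D$ as in \eqref{D}, and put $\mu(x)=D(x,p)>0$ and $D'(x,y)=D(x,y)/(\mu(x)\mu(y))$. Then $\Lambda^{-2}D'\le\theta_{\e,p}/\rho_{\e,b}(p)\le\Lambda D'$. It therefore suffices to prove the chain inequality for $D'$ with constant $4$. The triangle inequality for $D$ gives
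\[
\Big|\frac1{\mu(x)}-\frac1{\mu(y)}\Big|\le D'(x,y)\le\frac1{\mu(x)}+\frac1{\mu(y)}.
\]
Consider a chain, oriented so that $\mu(x_0)\le\mu(x_n)$, and let $S=\sum D'(x_{i-1},x_i)$. If $\mu(x_i)\le2\mu(x_0)$ for all $i$, then $S\ge D(x_0,x_n)/(4\mu(x_0)^2)\ge D'(x_0,x_n)/4$. Otherwise $S\ge1/(2\mu(x_0))$, while $D'(x_0,x_n)\le2/\mu(x_0)$.
\end{proof}

\begin{lem}\label{transfer}
Let $X$ be $K$-roughly starlike from $\omega$. If $\theta_{\e,b}$ satisfies the chain inequality, or the weak chain inequality, on $\p_\omega X$ with constant $\Lambda$, then it satisfies the same inequality on $X$ with constant $e^{4\e\delta+\e K}\Lambda$.
\end{lem}

\begin{proof}
Write $\theta=\theta_{\e,b}$. Given a chain $x_0,\dots,x_n$ in $X$, put $\xi_i=\xi(x_i)$. By \eqref{diagonal}, \eqref{quasi} and \eqref{star},
\begin{align*}
\theta(\xi_{i-1},\xi_i)&\le e^{2\e\delta+\e K}\theta(x_{i-1},x_i),\\
\theta(x_0,x_n)&\le e^{2\e\delta}\max\{e^{\e K}\theta(x_0,x_1),\ \theta(\xi_0,\xi_n),\ e^{\e K}\theta(x_{n-1},x_n)\}.
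\end{align*}
Now apply the hypothesis to $\xi_0,\dots,\xi_n$.
\end{proof}

\section{Uniformization}\label{sec:unif}

Multiplying the metric and $b$ by $\e$ replaces $\e,\delta,K$ by $1,\e\delta,\e K$. It leaves $\theta_{\e,b}$ unchanged and multiplies deformed lengths by $\e$. So in this section we take $\e=1$ and say \emph{short} for $1$-short. We write $\theta$, $d_b$, $\ell_b$, $X_b$ for $\theta_{1,b}$, $d_{1,b}$, $\ell_{1,b}$, $X_{1,b}$, and $\rho_b=e^{-b}$.

\subsection{Estimates for the uniformized distance}
The first lemma is standard; compare \cite[Lemma 4.2]{Bu}.

\begin{lem}\label{Harnack}
Let $\rho$ be a $1$-Harnack density. A curve $\gamma$ of length $L$ starting at $x$ satisfies
\[
\rho(x)(1-e^{-L})\le\ell_\rho(\gamma)\le\rho(x)(e^L-1).
\]
Moreover, for $x,y\in X$,
\[
\rho(x)-\rho(y)\le\rho(x)(1-e^{-|xy|})\le d_\rho(x,y),\qquad \rho(x)\le\dist(x,\p X_\rho).
\]
\end{lem}

\begin{proof}
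Integrate $\rho(x)e^{-t}\le\rho(\gamma(t))\le\rho(x)e^t$, where $t$ is arclength. This gives all but the last inequality, and shows that $X$ and $X_\rho$ are locally biLipschitz. Suppose that a Cauchy sequence in $X_\rho$ has a subsequence that is bounded in $X$. The lower bound for $d_\rho$ shows that this subsequence is Cauchy in $X$, so it converges in $X$. Hence a sequence $\{y_n\}$ tending to a point of $\p X_\rho$ satisfies $|xy_n|\to\infty$, and the last inequality follows.
\end{proof}

In particular $\rho$ is $1$-Lipschitz on $X_\rho$. Lengths of curves in $X_\rho$ are given by $\ell_\rho$ \cite[Proposition A.7]{BHK}.

\begin{lem}\label{profile}
Let $\gamma:[0,L]\to X$ be a curve from $x$ to $y$ parametrized by arclength. Put $h=L-|xy|$, $c=(x|y)_b-h/2$ and $t_0=\frac12(L+b(x)-b(y))\in[0,L]$. Then
\begin{equation}\label{V}
c+|t-t_0|\le b(\gamma(t))\le c+|t-t_0|+2\delta+h .
\end{equation}
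Consequently, for all $x,y\in X$,
\begin{equation}\label{upper}
d_b(x,y)\le2\theta(x,y).
\end{equation}
If $\gamma$ is short then
\begin{equation}\label{cigar}
\min\{\ell_b(\gamma|_{[0,t]}),\ell_b(\gamma|_{[t,L]})\}\le e^{2\delta+1}\dist(\gamma(t),\p X_b).
\end{equation}
If in addition $|xy|\ge1$, then
\begin{equation}\label{short length}
\tfrac13e^{-2\delta}\theta(x,y)\le\ell_b(\gamma)\le2\sqrt e\,\theta(x,y).
\end{equation}
\end{lem}

\begin{proof}
We have $c+|t-t_0|=\max\{b(x)-t,\,b(y)-(L-t)\}$. So the lower bound in \eqref{V} holds because $b$ is $1$-Lipschitz, and the upper bound is \eqref{b four point} with $z=\gamma(t)$.

Integrating the lower bound gives $\ell_b(\gamma)\le2e^{h/2}\theta(x,y)$. This proves the upper bound in \eqref{short length}, and also \eqref{upper} on letting $h\to0$. The part of $\gamma$ on the side of $t$ away from $t_0$ has $\ell_b$-length at most $e^{-c-|t-t_0|}\le e^{2\delta+h}\rho_b(\gamma(t))$. With Lemma \ref{Harnack} this gives \eqref{cigar}. Finally,
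\[
\ell_b(\gamma)\ge e^{-2\delta-h/2}\theta(x,y)\int_0^Le^{-|t-t_0|}\,dt\ge e^{-2\delta-h/2}(1-e^{-L})\,\theta(x,y),
\]
and $e^{-1/2}(1-e^{-1})>1/3$.
\end{proof}

The next lemma connects chains with curves. Cutting a curve into pieces of about unit size is the device used for CAT$(-1)$ spaces in \cite[Proposition 4.11]{Bu}.

\begin{lem}\label{lower}
Consider the estimate
\begin{equation}\label{LB}
\theta(x,y)\le\Lambda' d_b(x,y)\qquad\text{whenever }|xy|\ge1 .
\end{equation}
The chain inequality for $\theta$ with constant $\Lambda$ implies \eqref{LB} with $\Lambda'=4\Lambda$. Conversely, \eqref{LB} implies the chain inequality with constant $\max\{e,2\Lambda'\}$.
\end{lem}

\begin{proof}
Let $|xy|\ge1$. Cut a rectifiable curve from $x$ to $y$ into pieces with lengths in $[1,2]$. Let $\sigma$ be a piece, with length $l$ and endpoints $u,v$. Every $w\in\sigma$ satisfies
\[
2b(w)\le b(u)+b(v)+l\le2(u|v)_b+2l.
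\]
Hence $\theta(u,v)\le(e^l/l)\,\ell_b(\sigma)\le4\ell_b(\sigma)$. Summing and applying the chain inequality gives \eqref{LB}.

Conversely, take a chain $x_0,\dots,x_n$. If $|x_0x_n|\le1$, then $\theta(x_0,x_n)\le e\,\theta(x_0,x_1)$ by \eqref{diagonal}. Otherwise use \eqref{LB}, the triangle inequality for $d_b$, and \eqref{upper}.
\end{proof}

\subsection{The Gehring--Hayman inequality}
To handle an arbitrary Harnack density we use the chain inequality at many basepoints along the curve.

\begin{prop}\label{GH}
Suppose that $\theta_{1,p}$ satisfies the chain inequality on $X$ with constant $\Lambda$ for every $p\in X$. Then every $1$-Harnack density $\rho$ and every short curve $\gamma$ from $x$ to $y$ satisfy
\[
\ell_\rho(\gamma)\le300\,\Lambda e^{6\delta}d_\rho(x,y).
\]
\end{prop}

\begin{proof}
Let $\gamma:[0,L]\to X$ be parametrized by arclength and put $R=2\delta+1$. If $|xy|\le2R$, then $L\le\min\{2|xy|,2R+1\}$, and Lemma \ref{Harnack} gives
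\[
\ell_\rho(\gamma)\le e^{L}\rho(x)(1-e^{-2|xy|})\le2e^{2R+1}d_\rho(x,y),
\]
which suffices. So assume that $|xy|=Na$, with $N$ a positive integer and $2R\le a\le4R$.

The function $g(u)=(u|y)_x$ is $1$-Lipschitz with values in $[0,|xy|]$. It satisfies $g(x)=0$ and $g(y)=|xy|$, and so $t-1\le g(\gamma(t))\le t$. For $1\le k\le N$ choose $p_k=\gamma(t_k)$ with $g(p_k)=(k-\frac12)a$. Every $t\in[0,L]$ lies within $a/2+1\le2R+1$ of some $t_k$. Therefore
\begin{equation}\label{sum upper}
\ell_\rho(\gamma)\le2e^{2R+1}\sum_{k=1}^N\rho(p_k).
\end{equation}

Let $\sigma$ be any rectifiable curve from $x$ to $y$. For $0\le k\le N$ let $u_k$ be the first point of $\sigma$ at which $g=ka$. These points occur in order. Let $\sigma_k$ be the subcurve from $u_{k-1}$ to $u_k$. Fix $k\geq1$ and write $p=p_k$. The identity
\[
(x|u)_p-(y|u)_p=g(p)-g(u)
\]
shows that $(x|u_{k-1})_p\ge R$ and $(u_k|y)_p\ge R$. Since $p$ lies on $\gamma$, we have $(x|y)_p\le\frac12$. Two applications of \eqref{four point} give
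\[
\min\{R,(u_{k-1}|u_k)_p\}\le2\delta+\tfrac12,
\]
and hence $(u_{k-1}|u_k)_p\le2\delta+\frac12$. Also $|u_{k-1}u_k|\ge a\ge1$. We now use $\rho\ge\rho(p)\rho_{1,p}$ and apply Lemma \ref{lower} to the distance function from $p$:
\[
\ell_\rho(\sigma_k)\ge\rho(p)\,d_{1,p}(u_{k-1},u_k)\ge\frac{e^{-2\delta-1/2}}{4\Lambda}\rho(p_k).
\]
Summing over $k$ and using \eqref{sum upper} yields $\ell_\rho(\gamma)\le8e^{7/2}\Lambda e^{6\delta}\ell_\rho(\sigma)$. Since $8e^{7/2}<300$, this completes the proof.
\end{proof}

\subsection{Proofs of the main theorems}
Let $\{x_n\}$ represent a point $\xi\in\p_\omega X$. By \eqref{upper} it is a Cauchy sequence in $X_b$. Since $\rho_b(x_n)=\theta(x_n,x_n)\to0$, its limit lies in $\p X_b$. By \eqref{upper} again, the limit depends only on $\xi$. This defines the canonical map $\varphi=\varphi_{1,b}$ without any hypothesis on the exponent. Inequality \eqref{upper} extends to $X\cup\p_\omega X$ through $\varphi$.

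\begin{proof}[Proof of Theorem \ref{identification}]
By Lemma \ref{lower} and \eqref{diagonal}, for all $x,y\in X$,
\begin{equation}\label{both}
\theta(x,y)\le\max\{4\Lambda d_b(x,y),\,e\rho_b(x)\}.
\end{equation}
Passing to the limit along sequences representing $\xi$ and $\zeta$ gives $\theta(\xi,\zeta)\le4\Lambda d_b(\varphi(\xi),\varphi(\zeta))$. This proves the stated estimate and the injectivity of $\varphi$.

If $\{x_n\}$ tends to a point of $\p X_b$, then $\rho_b(x_n)\to0$ by Lemma \ref{Harnack}. So $\theta(x_m,x_n)\to0$ by \eqref{both}, and $\{x_n\}$ represents a point of $\p_\omega X$. Thus $\varphi$ is onto. In particular $X_b$ is incomplete when $\p_\omega X\neq\emptyset$, and it is then $A$-uniform by the implication (2)$\Rightarrow$(5) proved below.

If $b\in\mathcal D(X)$, then $\theta$ is bounded, and so is $X_b$ by \eqref{upper}. If $b\in\mathcal B(X)$, then $\rho_b$ is an unbounded $1$-Lipschitz function on $X_b$, so $X_b$ is unbounded.
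\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{inversion} gives (2)$\Rightarrow$(1). It also shows that under either (1) or (2) the chain inequality holds at all $p\in X$ with a common constant. So either condition implies (4), by Proposition \ref{GH}. The implications (4)$\Rightarrow$(3) and (5)$\Rightarrow$(3) are immediate. If (3) holds, then \eqref{short length} gives \eqref{LB} with $\Lambda'=3e^{2\delta}M$, so (2) holds with
\begin{equation}\label{Lambda M}
\Lambda=6e^{2\delta}M .
\end{equation}

Assume (2), and let $\gamma$ be a short curve from $x$ to $y$. If $|xy|\ge1$, then \eqref{short length} and Lemma \ref{lower} give $\ell_b(\gamma)\le8\sqrt e\,\Lambda d_b(x,y)$. If $|xy|\le1$, then Lemma \ref{Harnack} gives
\[
\ell_b(\gamma)\le\rho_b(x)(e^{2|xy|}-1)\le e(e+1)d_b(x,y).
\]
Both constants are below $14\Lambda$. Together with \eqref{cigar}, this proves (5) with the stated value of $A$. Thus (1)--(5) are equivalent.

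Now let $X$ be $K$-roughly starlike from $\omega$. Then $\p_\omega X\ne\emptyset$, so (2) implies (6) and (7) by Theorem \ref{identification}. Lemma \ref{transfer} gives (7)$\Rightarrow$(2).

It remains to prove (6)$\Rightarrow$(2), for which we verify \eqref{LB}. Suppose that $X_b$ is $A$-uniform and $|xy|\ge1$. Let $\sigma:[0,\lambda]\to X_b$ be an $A$-uniform curve from $x$ to $y$, parametrized by $d_b$-arclength. By Lemma \ref{Harnack}, $\rho_b(x)\le2\lambda$. By \eqref{upper} and \eqref{star}, $\dist(z,\p X_b)\le2e^K\rho_b(z)$ for all $z\in X$. So for $t\le\lambda/2$ we have $t\le B\rho_b(\sigma(t))$, where $B=2Ae^K$. We also have $|\rho_b(\sigma(t))-\rho_b(x)|\le t$. Combining these inequalities gives
\[
\frac{\rho_b(x)+t}{2B+1}\le\rho_b(\sigma(t))\le\rho_b(x)+t\qquad(0\le t\le\lambda/2).
\]

Cut $\sigma|_{[0,\lambda/2]}$ at the times $t_j=(2^j-1)\rho_b(x)$ with $j\geq0$ and $t_j<\lambda/2$. The piece starting at $t_j$ has $\ell_b$-length at most $2^j\rho_b(x)$, and $\rho_b\ge2^j\rho_b(x)/(2B+1)$ on it. Its length in $X$ is therefore at most $2B+1$. By \eqref{diagonal} its endpoints $u,v$ satisfy
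\[
\theta(u,v)\le e^{2B+1}2^j\rho_b(x),\qquad\text{where }2^j\rho_b(x)=\rho_b(x)+t_j\le3\lambda .
\]
Cut the other half of $\sigma$ in the same way, starting from $y$. Put $\kappa=\min\{1,(\log2)/\delta\}$. By \eqref{quasi}, Lemma \ref{Frink} applies to $\theta^\kappa$. Summing two geometric series gives
\[
\theta(x,y)^\kappa\le\frac{8}{1-2^{-\kappa}}\big(3e^{2B+1}\lambda\big)^\kappa .
\]
Since $\lambda\le Ad_b(x,y)$, this is \eqref{LB}, with a constant depending only on $A$, $\delta$ and $K$.
\end{proof}

\begin{rem}
Geodesic rays and lines are also $A$-uniform, in the extended sense of \cite[Definition 4.16]{Bu}. This follows by applying (5) to their compact subsegments and passing to the limit.
\end{rem}

\section{The critical exponent}\label{sec:critical}

\subsection{The interval of exponents}

\begin{proof}[Proof of Theorem \ref{range}]
The chain inequality implies the weak one, so $\E(X)\subseteq(0,\e_*]$. Suppose that $\theta_{\e_1,p}$ satisfies the weak chain inequality with constant $\Lambda_1$, and let $\e<\e_1$. By Lemma \ref{weak to strong}, $\theta_{\e,p}$ satisfies the chain inequality with constant
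\[
\Lambda=\lceil(2\Lambda_1)^{\e/(\e_1-\e)}\rceil.
\]
This proves (1). By Lemma \ref{inversion} and Proposition \ref{GH} we can take $M'=1200\Lambda^3e^{6\e\delta}$. By \eqref{cigar} we can take $A=M'$ for every $b$. This proves (2).

If $\e\delta\le\log2$, then \eqref{quasi} and Lemma \ref{Frink} give the chain inequality with $\Lambda=4$ for every $b\in\B(X)$. Hence $A=56$ works, and so does $M'=300\cdot4\cdot2^6<10^5$.

For optimality, recall that $\theta_{1,p}$ satisfies the triangle inequality on $\Hy^2$ for every $p$ \cite[Proposition 5.2]{NS}. So $\Hy^2$ is $(\log2)$-hyperbolic. On $\p\Hy^2$ the kernel $\theta_{1,p}$ is half the chordal metric of a circle. For $\e>1$ its $\e$-th power is not biLipschitz to a metric, as one sees by subdividing an arc. By Theorem \ref{identification}, $\E(\Hy^2)=(0,1]$. Rescaling gives an example for every $\delta>0$.
\end{proof}

\begin{rem}
In \cite{BHK,Bu} hyperbolicity is measured by thin triangles. Suppose that $X$ is geodesic and that each side of a triangle lies within $\delta'$ of the other two. Let $\theta'(x,y)$ be the supremum of $e^{-\e\,\dist(p,\gamma)}$ over geodesics $\gamma$ from $x$ to $y$. This kernel is comparable to $\theta_{\e,p}$ by \eqref{V}, and it satisfies \eqref{quasi} with $\delta'$ in place of $\delta$. Hence $\e\in\E(X)$ whenever $\e\delta'\le\log2$. In this normalization $\Hy^2$ shows only that the optimal threshold is at most $\log(1+\sqrt2)$, and we have not determined it.
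\end{rem}

\begin{rem}
Rough starlikeness cannot be dropped from (6) and (7) of Theorem \ref{main}. For each integer $n\geq1$, attach to $[0,\infty)$ at the point $n$ a closed ball $B_n\subset\Hy^2$ of radius $n$ by its center. The resulting CAT$(-1)$ space has $\E(X)=(0,1]$, by Lemma \ref{inversion} and the case of $\Hy^2$. Its boundary is one point, so (7) holds for all $\e$.

So does (6), with $b$ the distance from $0$. In $X_{\e,b}$ the ball $B_n$ has diameter at most $2e^{-\e n}/\e$ and distance at least $e^{-\e n}/\e$ from the boundary. Thus shortest curves of $X_{\e,b}$ between points of $B_n$ are uniform. For all other pairs, the geodesic of $X$ is a shortest curve of $X_{\e,b}$ and \eqref{cigar} applies.
\end{rem}

\subsection{Failure at the endpoint}
We construct the boundary first. It is a subset of $[0,1]$, with distances shrunk by a slowly varying factor. Fine subdivision then makes chains cheap. Gaps in the set force every chain to contain a fairly long step, and this preserves the weak chain inequality.

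Put $L_j=2^{-j^2}$ for $j\ge0$. The \emph{cells of generation $j$} are the intervals $[kL_j,(k+1)L_j]\subseteq[0,1]$ with $k$ an integer. Each is the union of $2^{2j+1}$ cells of generation $j+1$, its \emph{children}. Let $Z$ be the compact set obtained from $[0,1]$ by removing the interior of the leftmost child of every cell. For $0<t\le1$ define
\[
\psi(t)=2^{-\sqrt{\log_2(1/t)}},\qquad\Phi(t)=t\psi(t),
\]
and put $\Phi(0)=0$. The function $\psi$ is increasing and $\psi(L_j)=2^{-j}$. We equip $Z$ with the kernel $\vartheta(z,z')=\Phi(|z-z'|)$.

\begin{lem}\label{Z weak}
The kernel $\vartheta$ satisfies the weak chain inequality on $Z$ with constant $8$.
\end{lem}

\begin{proof}
Consider a chain with $n$ steps from $x$ to $y>x$, and let $t$ be the largest Euclidean length of a step. Choose $j\ge1$ with $L_j<y-x\le L_{j-1}$. Since $L_j\ge2L_{j+1}$, the interval $[x,y]$ contains a cell of generation $j+1$. It therefore contains a removed interval of length $L_{j+2}$. Some step jumps over this interval, so $t\ge L_{j+2}$. Hence $\psi(y-x)\le8\psi(t)$. As $y-x\le nt$, we get $\Phi(y-x)\le8n\Phi(t)$.
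\end{proof}

\begin{lem}\label{Z strong}
Let $\frac12\le\e\le1$. If $\vartheta^\e$ satisfies the chain inequality on $Z$ with constant $\Lambda$, then
\[
\Lambda\ge2^{\,j-9j^2(1-\e)-1}\qquad\text{for every integer }j\ge1.
\]
\end{lem}

\begin{proof}
Call a cell \emph{good} if neither it nor any of its ancestors is a leftmost child. The endpoints of a good cell lie in $Z$. Indeed, a removed interval containing one of them would have to be the interior of an ancestor. Each endpoint of the leftmost child of a good cell is an endpoint of a good cell, so it lies in $Z$ too.

Start from the good cell $[1-L_j,1]$. Replace it by its children, keep the leftmost child as one step, and subdivide the others in the same way. Stop at generation $3j$, and keep the remaining cells as steps. We obtain a chain $z_0,\dots,z_n$ in $Z$ from $1-L_j$ to $1$ with $n\le1/L_{3j}=2^{9j^2}$.

At generation $i$ at most $L_j/L_i$ cells are subdivided, and each contributes one step of length $L_{i+1}$. Therefore
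\begin{align*}
\sum_{k=1}^n\vartheta(z_{k-1},z_k)&\le\sum_{i=j}^{3j-1}\frac{L_j}{L_i}\Phi(L_{i+1})+\frac{L_j}{L_{3j}}\Phi(L_{3j})\\
&=L_j\Big(\sum_{i=j}^{3j-1}2^{-3i-2}+2^{-3j}\Big)\le2\cdot4^{-j}\,\vartheta(z_0,z_n).
\end{align*}
By H\"older's inequality,
\[
\sum_{k=1}^n\vartheta(z_{k-1},z_k)^\e\le n^{1-\e}(2\cdot4^{-j})^\e\vartheta(z_0,z_n)^\e\le2^{9j^2(1-\e)+1-j}\vartheta(z_0,z_n)^\e .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{endpoint}]
By Lemmas \ref{Z weak} and \ref{weak to strong}, $\vartheta^{1/2}$ is biLipschitz to a metric $d_Z$. The space $(Z,d_Z)$ is compact, and we scale it to have diameter less than $1$. Let $X$ be the part of nonnegative height in a hyperbolic filling of $(Z,d_Z)$ with parameters $\alpha=2$ and $\tau=4$.

By \cite[Propositions 5.9 and 5.13, Lemma 6.1, Remark 6.4]{Bu}, $X$ is a hyperbolic graph that is roughly starlike from its root $p$, and $\p X=Z$ with $2^{-(\xi|\zeta)_p}\asymp d_Z(\xi,\zeta)$. It is locally finite because $Z$ is compact. We now give every edge length $\log4$, so that $\theta_{1,p}\asymp d_Z^2\asymp\vartheta$ on $\p X$.

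By Lemmas \ref{Z weak} and \ref{transfer}, $X$ is an $AC_u(-1)$ space. Lemma \ref{Z strong} with $\e=1$ shows that $\vartheta$ satisfies no chain inequality. So $\p X$ has no visual metric with parameter $1$, and $1\notin\E(X)$ by Theorem \ref{main}. Theorem \ref{range} now gives $\E(X)=(0,1)$ and $\log M(\e)\le C/(1-\e)$.

For the reverse bound let $\frac12\le\e<1$. By \eqref{Lambda M} and Theorem \ref{identification}, $\vartheta^\e$ satisfies the chain inequality with constant $C'M(\e)$, where $C'$ does not depend on $\e$. For $\e$ close to $1$, take $j=\lfloor1/(18(1-\e))\rfloor$ in Lemma \ref{Z strong}. This gives $C'M(\e)\ge2^{j/2-1}$, as required.
\end{proof}

\subsection{Cocompact spaces}
The criterion in \cite[Theorem 1.3]{RSZ} asks for bijectivity of the boundary map together with a localized Gehring--Hayman inequality. For cocompact spaces, such as Cayley graphs, the second requirement is unnecessary.

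\begin{prop}\label{cocompact}
Let $X$ be proper, with cocompact isometry group, and let $p\in X$. Then $\e\in\E(X)$ if and only if $\varphi_{\e,p}$ is injective.
\end{prop}

\begin{proof}
One direction is contained in Theorem \ref{identification}. For the other, normalize $\e=1$ and suppose that $1\notin\E(X)$. By Lemma \ref{lower} there are points with $|x_ny_n|\ge1$ and $d_{1,p}(x_n,y_n)/\theta_{1,p}(x_n,y_n)\to0$. By \eqref{V}, some point $w_n$ of a geodesic from $x_n$ to $y_n$ has $\rho_{1,p}(w_n)\ge e^{-2\delta}\theta_{1,p}(x_n,y_n)$. Since $\rho_{1,p}\ge\rho_{1,p}(w_n)\rho_{1,w_n}$, we get $d_{1,w_n}(x_n,y_n)\to0$.

Move each triple $x_n,y_n,w_n$ by an isometry so that $|pw_n|$ stays bounded. Then $d_{1,p}(x_n,y_n)\to0$, while $(x_n|y_n)_p$ stays bounded. By Lemma \ref{Harnack} both sequences leave every bounded set. Along a subsequence they converge to distinct points of $\p X$ with the same image under $\varphi_{1,p}$.
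\end{proof}

\section{Uniformizing CAT$(-1)$ spaces}\label{sec:CAT}

In this section $X$ is a complete CAT$(-1)$ space. We use Reshetnyak's majorization theorem \cite{Re}, \cite[Chapter 9]{AKP}. It states that for every closed rectifiable curve in $X$ there are a compact convex set $C\subset\Hy^2$, possibly a segment, and a $1$-Lipschitz map $F:C\to X$ that takes the boundary curve of $C$ to the given curve and preserves arclength along it.

Let $\gamma:[a,a']\to X$ be a geodesic from $x$ to $y\neq x$, and let $\sigma$ be another rectifiable curve from $x$ to $y$, parametrized by arclength. Apply the theorem to the closed curve they form. The boundary of $C$ splits into unit speed curves $\bar\gamma$ and $\bar\sigma$ with $F\circ\bar\gamma=\gamma$ and $F\circ\bar\sigma=\sigma$. Since $F$ is $1$-Lipschitz, $\bar\gamma$ is a geodesic. By convexity $C$ lies on one side of the line through $\bar\gamma$. Every $\e$-Harnack density $\rho$ satisfies
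\begin{equation}\label{majorize}
\rho(\sigma(s))\ge\rho(\gamma(t))\exp\big(-\e|\bar\sigma(s)\bar\gamma(t)|\big)\qquad\text{for all }s,t .
\end{equation}

\begin{lem}\label{monotone}
Let $b\in\B(X)$, and parametrize the geodesic $\gamma$ so that $b\circ\gamma$ attains its minimum at $t=0$. Define $w$ on $J=[\tanh a,\tanh a']$ by
\[
w(\tanh t)=\rho_{1,b}(\gamma(t))\cosh t .
\]
Then $w(\tau)$ is nondecreasing for $\tau\le0$ and nonincreasing for $\tau\ge0$.
\end{lem}

\begin{proof}
Along a geodesic of $\Hy^2$, the distance $f$ from a fixed point satisfies $f''=(1-f'^2)\coth f\ge1-f'^2$, apart from a convex corner if the geodesic meets the point. So $u=e^f$ satisfies $u''\ge u$ in the sense of distributions. For $t_1<t<t_2$ it follows that
\[
u(t)\sinh(t_2-t_1)\le u(t_1)\sinh(t_2-t)+u(t_2)\sinh(t-t_1).
\]
By triangle comparison the same inequality holds for $u=e^{b\circ\gamma}$ when $b\in\mathcal D(X)$. Taking upper limits extends it to $b\in\mathcal B(X)$.

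This inequality says that $v=1/w=u(t)/\cosh t$ is a convex function of $\tau=\tanh t$. Since $u\ge u(0)$, we have $v(\tau)\ge v(0)\sqrt{1-\tau^2}$. So the right derivative of $v$ at $0$ is nonnegative and the left derivative is nonpositive, whenever the corresponding side of $J$ is nontrivial. The lemma follows by convexity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CAT}]
For (1), put $\rho=\rho_{1,b}$ and use the notation of Lemma \ref{monotone}. Substituting $\tau=\tanh t$ gives
\[
\ell_\rho(\gamma)=\int_J\frac{w(\tau)}{\sqrt{1-\tau^2}}\,d\tau\le\frac\pi2\int_Jw(\tau)\,d\tau .
\]
The inequality holds because each nonempty superlevel set of $w$ is an interval containing $0$, and $\arcsin r\le\pi r/2$ for $0\le r\le1$.

We claim that $\ell_\rho(\sigma)\ge\int_Jw$. Work in the upper half-plane model. After an isometry we may assume that $\bar\gamma(t)=(\tanh t,1/\cosh t)$ and that $C$ lies in the closed unit disk. Write $\bar\sigma(s)=(\tau(s),\eta(s))$, so that $|\tau'|\le\eta$ almost everywhere. If $\tau(s)=\tanh t\in J$, then $\bar\sigma(s)$ lies vertically below $\bar\gamma(t)$, at distance $-\log(\eta(s)\cosh t)$. By \eqref{majorize},
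\[
\rho(\sigma(s))\ge\rho(\gamma(t))\,\eta(s)\cosh t=w(\tau(s))\,\eta(s)\ge w(\tau(s))\,|\tau'(s)|.
\]
As $\tau(s)$ runs from one endpoint of $J$ to the other, integration proves the claim. Hence $\ell_\rho(\gamma)\le\frac\pi2d_\rho(x,y)$.

For $0\le t\le t+s\le a'$, Lemma \ref{monotone} gives
\[
\rho(\gamma(t+s))\le\rho(\gamma(t))\frac{\cosh t}{\cosh(t+s)}\le\frac{\rho(\gamma(t))}{\cosh s}.
\]
Integrating in $s$ and using Lemma \ref{Harnack}, we get
\[
\ell_\rho(\gamma|_{[t,a']})\le\tfrac\pi2\rho(\gamma(t))\le\tfrac\pi2\dist(\gamma(t),\p X_\rho).
\]
The case $t\le0$ is symmetric, so $\gamma$ is $\frac\pi2$-uniform. When $X=\Hy^2$ and $b$ is a Busemann function, $X_{1,b}$ is a Euclidean half-plane. Geodesics are then circular arcs whose ratio of length to chord comes arbitrarily close to $\pi/2$, so the constant is optimal.

For (2), use Fermi coordinates $(t,r)$ along the line through $\bar\gamma$. In these coordinates the metric is $\cosh^2r\,dt^2+dr^2$. Write $\bar\sigma(s)=(t(s),r(s))$. When $t(s)\in[a,a']$, inequality \eqref{majorize} gives
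\[
\rho(\sigma(s))\ge\rho(\gamma(t(s)))\,e^{-\e|r(s)|}\cosh r(s)\,|t'(s)|.
\]
Thus $\ell_\rho(\sigma)\ge m_\e\ell_\rho(\gamma)$, where
\[
m_\e=\inf_{r\ge0}e^{-\e r}\cosh r=(1+\e)^{-\frac{1+\e}2}(1-\e)^{-\frac{1-\e}2}.
\]
To see that this is optimal, take $\rho=e^{-\e|r|}$ on $\Hy^2$ and a segment of length $L$ on the line $r=0$. Its $\rho$-length is $L$. For each $r>0$, its endpoints are joined by way of the equidistant curve at distance $r$ by a path of $\rho$-length at most $2/\e+Le^{-\e r}\cosh r$. Letting $L\to\infty$ and then optimizing in $r$ completes the proof.
\end{proof}

\end{document}
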